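# Completing the *One Leptoquark* solution with one singlet: flavor anomalies and neutrino mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how little must be added to the scalar leptoquark $\phi\sim(\mathbf 3,\mathbf 1,-1/3)$ for it to explain both neutrino oscillations and the excess in $\bar B\to D^{(*)}\tau\bar\nu$. Cai, Gargalionis, Schmidt and Volkas used a second leptoquark and a color-octet fermion. We show that one gauge-singlet Weyl fermion suffices, and that it is the unique smallest renormalizable addition. The singlet generates one neutrino mass by the seesaw mechanism and another by a finite two-loop leptoquark diagram. We solve for the singlet couplings in closed form. A solution exists for either mass ordering whenever the left-handed leptoquark Yukawa matrix has rank two or more, and muon–electron conversion can be suppressed without tuning. An explicit point with three leptoquark couplings to standard model fermions reproduces the oscillation data and agrees with $R_{D^{(*)}}$ and $B^+\to K^+\nu\bar\nu$ within $1\sigma$. We also bound the effect on $b\to s\ell\ell$ for arbitrary complex couplings. For masses of 1–10 TeV a lepton-universal contribution obeys $|C_9-C_{10}|\lesssim0.06$, far below the value of about 1 preferred by the data.

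## 1 Introduction

Several measurements of semileptonic $B$ decays remain in tension with the standard model (SM). The oldest concern the ratios

$$
R_{D^{(*)}}=\frac{\Gamma(\bar B\to D^{(*)}\tau\bar\nu)}{\Gamma(\bar B\to D^{(*)}\ell\bar\nu)},\qquad \ell=e,\mu, \tag{1.1}
$$

whose status is given in Table 1. Belle II has also found an excess in $B^+\to K^+\nu\bar\nu$ [4], which brings the world average to $2.75\pm0.86$ times the SM rate [5]. The ratios $R_{K^{(*)}}$ now agree with the SM [6]. The remaining $b\to s\ell\ell$ data prefer a shift $C_9\approx-1$ common to electrons and muons, with little room for a shift in $C_{10}$ [5].

| | $R_D$ | $R_{D^*}$ | Correlation |
|---|---|---|---|
| HFLAV, ICHEP 2026 [2] | $0.359\pm0.024$ | $0.280\pm0.011$ | $-0.37$ |
| With preliminary BaBar result [3] | $0.337\pm0.022$ | $0.262\pm0.010$ | $-0.51$ |
| SM [2] | $0.296\pm0.004$ | $0.254\pm0.005$ | |

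*Table 1. The two current averages and the SM prediction.*

Bauer and Neubert proposed the leptoquark $\phi\sim(\mathbf 3,\mathbf 1,-1/3)$ as a common origin of the $B$ anomalies [7]. Cai, Gargalionis, Schmidt and Volkas (CGSV) [1] showed that it explains $R_{D^{(*)}}$ if it couples to the right-handed tau. Later analyses confirm this [8], and Ref. [9] finds it to be the only fully viable scalar leptoquark explanation with two couplings.

CGSV also embedded $\phi$ in the two-loop neutrino mass model of Ref. [10]. There, one leptoquark and a color-octet fermion give only one sizeable neutrino mass, so a second leptoquark is required. Muon–electron conversion then forces a tuning, which fixes the ratio of the muon and tau couplings of $\phi$ to the $b$ quark. Other known completions are listed in Table 2; see also the classification in Ref. [11]. The closest in field content is Ref. [12], where $\phi$ generates the Dirac mass matrix of a seesaw at one loop. The seesaw formula, however, gives at most one massive neutrino per singlet.

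| Fields added to SM $+\,\phi$ | Real on-shell degrees of freedom |
|---|---|
| Vector-like quark doublet [13] | 24 |
| Second $\phi$ and a Majorana color octet [1, 10] | 22 |
| Doublet leptoquark [14] | 12 |
| Color-sextet diquark [15] | 12 |
| Two or more singlets, with seesaw masses [12, 16] | $\ge4$ |
| **One singlet (this work)** | **2** |

*Table 2. Completions giving at least two massive neutrinos.*

This paper has two aims. The first is to establish the last line of Table 2 and to show that it cannot be improved. Ref. [10] remarked that its fermion could be a color singlet, and chose the octet so as not to introduce a right-handed neutrino. We find that the seesaw term allowed by the singlet makes the second leptoquark unnecessary. The idea of pairing one seesaw mass with one radiative mass is due to Grimus and Neufeld [17], who used a second Higgs doublet, and it also underlies the scoto-seesaw model [18]. To our knowledge it has not been realized with a single leptoquark.

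The second aim is to decide whether any flavor structure lets $\phi$ explain the present $b\to s\ell\ell$ data. CGSV scanned real couplings with vanishing first-generation entries, and later negative conclusions also rest on chosen textures [5, 8, 19]. We give an analytic bound that assumes no texture.

Section 2 defines the model and Section 3 collects the signals and constraints. Section 4.1 treats the flavor anomalies and Section 4.2 treats neutrino mass.

## 2 The scalar leptoquark model

We add to the SM the scalar $\phi$ and one Weyl fermion $N\sim(\mathbf 1,\mathbf 1,0)$, and impose baryon number conservation. With left-handed two-component fields,

$$
\mathscr L\supset x_{ij}L_iQ_j\phi^\dagger+y_{ij}e^c_iu^c_j\phi+w_jNd^c_j\phi-h_iL_iHN-\tfrac12m_NNN+\text{h.c.} \tag{2.1}
$$

We use the basis in which the charged-lepton and down-quark masses are diagonal, and $\langle H\rangle=v/\sqrt2=174$ GeV. As in Ref. [1], $\mathbf x$ couples neutrinos to down-type quarks. The matrix $\mathbf z=\mathbf x\mathbf V^\dagger$, with $\mathbf V$ the CKM matrix, couples charged leptons to up-type quarks. We define

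$$
\mathbf B=\mathbf x^\dagger\mathbf x,\qquad \hat m_\phi=m_\phi/\text{TeV},\qquad \lambda_t=V_{tb}V_{ts}^*, \tag{2.2}
$$

and label the entries of $\mathbf B$ by $d,s,b$.

All Yukawa couplings are $\overline{\text{MS}}$ parameters at the scale $m_\phi$. We call them perturbative if their moduli are at most $\sqrt{4\pi}$. We take $|V_{cb}|=0.0414$ and $|\lambda_t|=0.0406$. Our example has $m_\phi=2$ TeV, which is compatible with the pair-production limits [5].

The couplings $h_i$ will be of order $10^{-6}$. If row $k$ of both $\mathbf x$ and $\mathbf y$ vanishes, lepton flavor $k$ is broken only by $h_k$. Such a zero row is therefore protected by an approximate symmetry.

## 3 Phenomenological analysis

The amplitudes in this section are taken from the literature. The singlet has a TeV-scale mass and negligible mixing with the light neutrinos, so it does not affect them at tree level.

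### 3.1 Signals

#### 3.1.1 Charged current processes

The vector, scalar and tensor coefficients for $b\to c\tau\bar\nu_\tau$ at the scale $m_\phi$ are [1]

$$
C_V=1+\frac{v^2z_{32}^*x_{33}}{4V_{cb}m_\phi^2},\qquad C_S=-4C_T=\frac{v^2y_{32}x_{33}}{4V_{cb}m_\phi^2}. \tag{3.1}
$$

Leading-logarithmic QCD running from 2 TeV to $m_b$ multiplies $C_S$ by 1.70 and $C_T$ by 0.84. For real coefficients at $m_b$, Eqs. (26)–(28) of Ref. [9] give

$$
\begin{aligned}
R_D/R_D^{\rm SM}&=C_V^2+1.08\,C_S^2+0.83\,C_T^2+C_V(1.54\,C_S+1.09\,C_T),\\
R_{D^*}/R_{D^*}^{\rm SM}&=C_V^2+0.037\,C_S^2+8.56\,C_T^2-C_V(0.107\,C_S+2.91\,C_T).
\end{aligned} \tag{3.2}
$$

#### 3.1.2 Neutral current processes

Let $C_{LL}^{ij}=C_9^{ij}-C_{10}^{ij}$ be the new-physics coefficient of $(\bar s\gamma^\mu P_Lb)(\bar\ell_i\gamma_\mu P_L\ell_j)$. With lepton indices restored, the one-loop result of Refs. [1, 7] is

$$
C_{LL}^{ij}=\frac{m_t^2}{8\pi\alpha m_\phi^2}z_{i3}^*z_{j3}-\frac{\sqrt2\,B_{sb}}{64\pi\alpha G_F\lambda_tm_\phi^2}\sum_qx_{iq}^*x_{jq}+C_\gamma\delta_{ij}. \tag{3.3}
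$$

We have included the small photon penguin, $|C_\gamma|\le0.014\,|B_{sb}|/\hat m_\phi^2$ [8]. For $\alpha=1/133$ the first two prefactors have moduli $0.16/\hat m_\phi^2$ and $2.0\,|B_{sb}|/\hat m_\phi^2$. The couplings $\mathbf y$ and $\mathbf w$ contribute only to operators with a right-handed current.

### 3.2 Constraints

#### 3.2.1 Lepton flavor violating processes

If $\phi$ has no electron couplings, or no muon couplings, every $\mu\to e$ amplitude requires the tiny couplings $h_i$ and is negligible.

The main constraint on our example is $\tau\to e\gamma$, which has a chirally enhanced charm loop. The flavor-changing form of the dipole moment in Refs. [1, 7] gives, to logarithmic accuracy,

$$
\text{Br}(\tau\to e\gamma)\approx\frac{\alpha m_\tau^3}{\Gamma_\tau}\left|\frac{\bar m_c\,L\,y_{32}z_{12}}{16\pi^2m_\phi^2}\right|^2,\qquad L=\ln\frac{m_\phi^2}{m_c^2}-\frac74\approx13. \tag{3.4}
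$$

The logarithm comes from mixing of the tensor operator into the dipole. Hence $\bar m_c$ is an average of $m_c(\mu)C_T(\mu)/C_T(m_\phi)$, which rises from 0.5 GeV at $\mu=2$ TeV to 0.85 GeV at $\mu=2$ GeV. We use this whole range. The limit is $3.3\cdot10^{-8}$ [20].

#### 3.2.2 Rare meson decays

For $d_{q'}\to d_q\nu\bar\nu$, the rate relative to the SM is [1]

$$
R^{\nu\nu}=\frac13\sum_{ij}|\delta_{ij}+S_{ij}|^2,\qquad S_{ij}=-\frac{1.93}{\hat m_\phi^2}\frac{x_{iq}^*x_{jq'}}{\lambda}. \tag{3.5}
$$

For $b\to s$ one has $\lambda=\lambda_t$, and $B\to K^*\nu\bar\nu$ requires $R^{\nu\nu}<2.7$ [5]. For $K^+\to\pi^+\nu\bar\nu$ the top and charm loops combine to $|\lambda|\approx5\cdot10^{-4}$, and $R^{\nu\nu}<2.5$ at $2\sigma$ [5, 21].

The matrix $\mathbf S$ has rank one, so $|\text{tr}\,\mathbf S|\le\|\mathbf S\|$, where $\|\mathbf S\|^2=\sum_{ij}|S_{ij}|^2$. It follows that $3R^{\nu\nu}\ge2+(\|\mathbf S\|-1)^2$. For kaons this gives $\|\mathbf S\|<3.35$, and therefore

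$$
P\equiv\sqrt{B_{dd}B_{ss}}<9\cdot10^{-4}\,\hat m_\phi^2 \tag{3.6}
$$

for any phases and any lepton flavors.

#### 3.2.3 Meson mixing

The left-handed $\Delta F=2$ coefficient is $B_{qq'}^2/(128\pi^2m_\phi^2)$ [1], with $\mathbf B\to\mathbf V\mathbf B\mathbf V^\dagger$ for up-type quarks. Table 2 of Ref. [8] limits it to $2.01\cdot10^{-5}$, $9.11\cdot10^{-7}$ and $3.6\cdot10^{-7}\ \text{TeV}^{-2}$ for $B_s$, $B_d$ and $D^0$ mixing. Thus

$$
|B_{sb}|<0.16\,\hat m_\phi,\qquad |B_{db}|<0.034\,\hat m_\phi,\qquad |(\mathbf V\mathbf B\mathbf V^\dagger)_{uc}|<0.022\,\hat m_\phi. \tag{3.7}
$$

As usual, these limits assume no cancellation against operators of other chirality.

#### 3.2.4 Precision electroweak measurements

Top loops shift the $Z\tau_L\tau_L$ coupling [7] and, at leading logarithm, the $W\tau\nu$ coupling [22]:

$$
\delta g_L^\tau=\frac{3m_t^2|z_{33}|^2}{32\pi^2m_\phi^2}\left(\ln\frac{m_\phi^2}{m_t^2}-1\right),\qquad \frac{\delta g_\tau}{g}=-\frac{3m_t^2|z_{33}|^2}{32\pi^2m_\phi^2}\ln\frac{m_\phi^2}{m_t^2}. \tag{3.8}
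$$

The values collected in Ref. [8] are $\delta g_L^\tau=(-1.1\pm6.1)\cdot10^{-4}$, $|g_\tau/g_\mu|^2=1.0022\pm0.0030$ and $|g_\tau/g_e|^2=1.0058\pm0.0030$.

## 4 Results and discussion

We ask three questions.

1. Can any choice of couplings explain the present $b\to s\ell\ell$ data?
2. Which small set of couplings accounts for $R_{D^{(*)}}$ and $B\to K\nu\bar\nu$?
3. For which couplings does one singlet reproduce the neutrino data?

### 4.1 Flavor anomalies

**The $b\to s\ell\ell$ anomalies.** *Let $1\le\hat m_\phi\le10$, and let $\mathbf x$ be any perturbative complex matrix satisfying Eqs. (3.6) and (3.7). If the one-loop contribution is lepton universal, meaning $C_{LL}^{ij}=C^U_{LL}\delta_{ij}$ for $i,j\in\{e,\mu\}$, then $|C^U_{LL}|\lesssim0.06$.*

The upper end of this mass range is where the explanation of $R_{D^{(*)}}$ becomes non-perturbative [1]. The argument draws on two known ideas. Kaon and charm constraints cannot both be evaded by alignment [23], and a single leptoquark acting at tree level on both electrons and muons violates lepton flavor [24]. The second does not apply directly here, because the box in Eq. (3.3) sums over quark flavors and can be proportional to $\delta_{ij}$. We must first show that the light quarks contribute little to that sum.

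By CKM unitarity,

$$
(\mathbf V\mathbf B\mathbf V^\dagger)_{uc}=V_{us}V_{cs}^*(B_{ss}-B_{dd})+V_{ub}V_{cb}^*(B_{bb}-B_{dd})+\sum_{q\ne q'}V_{uq}B_{qq'}V_{cq'}^*. \tag{4.1}
$$

The Cauchy–Schwarz inequality gives $|B_{ds}|\le P$, and perturbativity gives $|B_{bb}-B_{dd}|\le12\pi$. Inserting the CKM moduli,

$$
0.219\,|B_{ss}-B_{dd}|\le0.022\,\hat m_\phi+P+0.042\,|B_{db}|+0.014\,|B_{sb}|+1.6\cdot10^{-4}\cdot12\pi. \tag{4.2}
$$

The smaller of $B_{dd}$ and $B_{ss}$ is at most $P$. Eqs. (3.6) and (3.7) then imply

$$
T\equiv B_{dd}+B_{ss}\le|B_{ss}-B_{dd}|+2P\le0.03+0.12\,\hat m_\phi+0.006\,\hat m_\phi^2. \tag{4.3}
$$

Choose a unit vector $\mathbf n=(n_e,n_\mu,0)$ with $\sum_jn_jx_{j3}=0$. One exists, since this is one linear condition on two components. The $b$ column of $\mathbf x$ now drops out, and Cauchy–Schwarz gives

$$
\sum_q\Big|\sum_jn_jx_{jq}\Big|^2\le T,\qquad \Big|\sum_jn_jz_{j3}\Big|^2\le(|V_{td}|^2+|V_{ts}|^2)\,T\le0.0018\,T. \tag{4.4}
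$$

Substituting into Eq. (3.3),

$$
\begin{aligned}
|\mathbf n^\dagger\mathbf C_{LL}\mathbf n|&\le\frac{3\cdot10^{-4}\,T+(2.0\,T+0.014)\,|B_{sb}|}{\hat m_\phi^2}\\
&\le\frac{0.012}{\hat m_\phi}+0.0385+0.00192\,\hat m_\phi.
\end{aligned} \tag{4.5}
$$

The last expression is convex and is below 0.06 at both $\hat m_\phi=1$ and $\hat m_\phi=10$. In the universal case the left side equals $|C_{LL}^U|$, which proves the claim.

Eq. (4.5) also applies without universality. If the real parts of $C_{LL}^{ee}$ and $C_{LL}^{\mu\mu}$ are both below $-c$, it requires

$$
\tfrac12\left(|C_{LL}^{e\mu}|+|C_{LL}^{\mu e}|\right)\ge c-0.06. \tag{4.6}
$$

A sizeable shift in both channels thus needs an almost equally large $b\to se\mu$ amplitude. The large coefficients in the CGSV scans are consistent with this bound because they affect muons alone.

**Explaining $R_{D^{(*)}}$ and $B\to K\nu\bar\nu$.** The couplings $x_{33}$ and $y_{32}$ suffice for $R_{D^{(*)}}$ [1]. Section 4.2 shows that neutrino mass requires at least one more coupling, to a light lepton. We take

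$$
m_\phi=2\ \text{TeV},\qquad x_{33}=1.4,\qquad y_{32}=0.55,\qquad x_{12}=0.11, \tag{4.7}
$$

with all other entries of $\mathbf x$ and $\mathbf y$ zero.

At $m_b$ the coefficients are $C_V=1.0074$, $C_S=0.120$ and $C_T=-0.0148$. Eq. (3.2) gives

$$
R_D=0.355,\qquad R_{D^*}=0.266. \tag{4.8}
$$

With the SM errors added in quadrature, the two averages in Table 1 give $\chi^2=1.6$ and $1.4$, compared with $17$ and $6.3$ for the SM. The point lies inside both $1\sigma$ ellipses. The form factors of Ref. [25] would raise $R_{D^*}$ by about 0.01.

The product $x_{12}x_{33}$ induces $b\to s\nu_e\bar\nu_\tau$, a known way to enhance $B\to K\nu\bar\nu$ [26]. Here $|S_{13}|=1.83$, so

$$
R^{\nu\nu}=1+\tfrac13(1.83)^2=2.1. \tag{4.9}
$$

This is within $1\sigma$ of the world average and below the $K^*$ limit. The other constraints are as follows.

- The muon rows vanish, so $\mu\to e$ and $\tau\to\mu$ transitions and the shift in $(g-2)_\mu$ are negligible.
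- Eq. (3.4) gives $\text{Br}(\tau\to e\gamma)\approx(0.7\text{–}1.9)\cdot10^{-8}$, below the limit.
- The $d$ column vanishes, so $K\to\pi\nu\bar\nu$ has no tree-level contribution.
- The matrix $\mathbf B$ is diagonal, so the left-handed boxes for $K$, $B_d$ and $B_s$ mixing vanish. For $D^0$ mixing, $|(\mathbf V\mathbf B\mathbf V^\dagger)_{uc}|\le0.003$, against a limit of 0.044.
- The $b\to ce\nu$ and $K\to e\nu$ rates change by fractions $2\cdot10^{-4}$ and $10^{-4}$. The $B_c\to\tau\nu$ rate is reduced, since $C_S$ interferes destructively.
- The shift $\delta g_L^\tau=5\cdot10^{-4}$ is $1.1\sigma$ from the measurement. The ratios $|g_\tau/g_{\mu,e}|^2$ fall by 0.0014, which raises their existing pulls of $0.7\sigma$ and $1.9\sigma$ by just under $0.5\sigma$.
- The coupling $y_{32}$ is well below its Drell–Yan limit, which is 1.62 even at 1 TeV [8].

### 4.2 The minimal neutrino mass realization

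**The mass matrix.** The overall sign of the light mass matrix is unobservable, and we define it by $\mathscr L\supset+\frac12M_{ij}\nu_i\nu_j+\text{h.c.}$ Let $\Delta_m$ be the Euclidean scalar propagator of mass $m$, and let

$$
a_i=\sum_{q=d,s,b}x_{iq}\,m_q\,w_q. \tag{4.10}
$$

At order $x^2w^2$, every contribution to $M_{ij}$ has a single open fermion line,

$$
\nu_i\ \overset{1}{\longrightarrow}\ (d,d^c)\ \overset{2}{\longrightarrow}\ (N,N)\ \overset{3}{\longrightarrow}\ (d^c,d)\ \overset{4}{\longrightarrow}\ \nu_j ,
$$

where the numbers label the vertices. All three propagators flip chirality, so each is a mass times a scalar propagator. Neglecting quark masses in the denominators, the line contributes

$$
a_ia_j\,m_N\,\Delta_0(12)\,\Delta_{m_N}(23)\,\Delta_0(34).
$$

The four leptoquark fields, with color indices $\alpha$ and $\gamma$, have two contractions:

$$
\langle\phi^\dagger_\alpha(1)\phi^\alpha(2)\,\phi^\gamma(3)\phi^\dagger_\gamma(4)\rangle=9\,\Delta_{m_\phi}(12)\Delta_{m_\phi}(34)+3\,\Delta_{m_\phi}(13)\Delta_{m_\phi}(24). \tag{4.11}
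$$

They have the same sign, because only bosons are exchanged between them.

The first contraction is reducible. Together with the terms of order $h^2$ and $hxw$, it forms a seesaw with the corrected Dirac mass

$$
\mathbf m_D=\frac{v}{\sqrt2}\mathbf h-3\mathbf a\int\!\frac{d^4p}{(2\pi)^4}\frac1{p^2(p^2+m_\phi^2)}=\frac{v}{\sqrt2}\mathbf h-\frac{3\mathbf a}{16\pi^2}. \tag{4.12}
$$

The divergence renormalizes $\mathbf h$, and the last form holds in $\overline{\text{MS}}$ at the scale $m_\phi$.

The second contraction is crossed, irreducible and finite. It cannot be absorbed into $\mathbf m_D$. The mass matrix is therefore

$$
\boxed{\ \mathbf M=\frac{\mathbf m_D\mathbf m_D^T}{m_N}+\beta\,\mathbf a\mathbf a^T\ } \tag{4.13}
$$

with

$$
\beta=3m_N\int\!\frac{d^4p\,d^4q}{(2\pi)^8}\frac1{p^2(p^2+m_\phi^2)\,q^2(q^2+m_\phi^2)\,[(p+q)^2+m_N^2]}>0. \tag{4.14}
$$

This is the integral of Ref. [10], with color factor 3 in place of 4. The octet model has only this term, which is why it has rank one. With the singlet, $\mathbf M$ has rank two whenever $\mathbf h$ and $\mathbf a$ are linearly independent.

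Omitted diagrams carry a further loop factor relative to the terms kept. The two terms will be of similar size, so these corrections do not compete with either mass. The lightest neutrino is massless at this order.

**The loop integral.** By partial fractions, the Fourier transform of $1/[p^2(p^2+m_\phi^2)]$ at distance $\rho$ is

$$
G(\rho)=\frac{\Delta_0-\Delta_{m_\phi}}{m_\phi^2}=\frac{g(m_\phi\rho)}{4\pi^2},\qquad g(t)=\frac{1-tK_1(t)}{t^2}=\int_0^1\!ds\,sK_0(st). \tag{4.15}
$$

Then $\beta=3m_N\int d^4\rho\,G^2\Delta_{m_N}$. With $\xi=m_N/m_\phi$ this becomes

$$
\beta=\frac{3f(\xi)}{(16\pi^2)^2\,m_\phi},\qquad f(\xi)=8\xi^2\int_0^\infty\!dt\,t^2g(t)^2K_1(\xi t). \tag{4.16}
$$

For equal masses, the same partial fractions give $f(1)=I(0,0,1)-2I(0,1,1)+I(1,1,1)$, where $I$ is the standard subtracted two-loop vacuum integral. At unit renormalization scale its three values are $-\frac52-\frac{\pi^2}6$, $-5$ and $-\frac{15}2+2\sqrt3\,\text{Cl}_2(\frac\pi3)$ [27]. Hence

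$$
f(1)=2\sqrt3\,\text{Cl}_2(\pi/3)-\pi^2/6=1.871. \tag{4.17}
$$

We will also need a bound valid for all $m_N$. The integrand of Eq. (4.14) is positive, and $m_N/(k^2+m_N^2)\le1/(2|k|)$. The four-dimensional Fourier transform of $1/|k|$ is $1/(4\pi^2\rho^3)$, so

$$
\beta\le\frac{3}{64\pi^4m_\phi}\int_0^\infty g(t)^2\,dt .
$$

The one-dimensional transform of $K_0(s|t|)$ is $\pi/\sqrt{k^2+s^2}$. By Eq. (4.15), that of $g(|t|)$ is $\pi(\sqrt{k^2+1}-|k|)$. Parseval's theorem gives

$$
\int_0^\infty g^2\,dt=\frac\pi2\int_0^\infty\left(\sqrt{k^2+1}-k\right)^2dk=\frac\pi3,\qquad\text{so}\qquad \beta\le\frac1{64\pi^3m_\phi}. \tag{4.18}
$$

**Fitting the oscillation data.** Let $m_A<m_B$ be the nonzero masses, and let $\mathbf u$ be the column of the PMNS matrix $\mathbf U$ belonging to the massless state. It is the first column for normal ordering and the third for inverted ordering. The data require

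$$
\mathbf M=\mathbf p_A\mathbf p_A^T+\mathbf p_B\mathbf p_B^T,\qquad (\mathbf p_K)_i=\sqrt{m_K}\,U_{iK}^*. \tag{4.19}
$$

The vectors $\mathbf p_A$ and $\mathbf p_B$ span the plane $\Pi=\{\mathbf c:\mathbf u^T\mathbf c=0\}$.

*Fix $m_\phi$, $m_N$ and $\mathbf x$. Couplings $\mathbf w$ and $\mathbf h$ for which Eq. (4.13) reproduces both mass splittings, the three mixing angles and the Dirac phase exist if and only if the column space of $\mathbf x$ contains a nonzero vector of $\Pi$. They therefore always exist, for either ordering, if $\mathbf x$ has rank two or three.*

For necessity, $\mathbf M$ must have rank two. Then $\mathbf m_D$ and $\mathbf a$ are independent and span its image $\Pi$. By Eq. (4.10), $\mathbf a$ lies in the column space of $\mathbf x$.

For sufficiency, let $\mathbf c=c_A\mathbf p_A+c_B\mathbf p_B\ne0$ lie in the column space. The sum $c_A^2+c_B^2$ vanishes for at most one value, modulo $\pi$, of the Majorana phase multiplying $\mathbf p_B$. Oscillations do not depend on that phase, so we choose any other value and rescale $\mathbf c$ so that $c_A^2+c_B^2=1$. In the manner of Casas and Ibarra [28], set

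$$
\mathbf a=\frac{c_A\mathbf p_A+c_B\mathbf p_B}{\sqrt\beta},\qquad \mathbf m_D=\sqrt{m_N}\,(c_A\mathbf p_B-c_B\mathbf p_A). \tag{4.20}
$$

Eq. (4.13) then reduces to Eq. (4.19). The quark masses are nonzero, so Eq. (4.10) can be solved for $\mathbf w$, and Eq. (4.12) gives $\mathbf h$. Finally, two planes in $\mathbb C^3$ always share a nonzero vector, which proves the last statement.

**Textures without muon–electron conversion.** Suppose row $k$ of $\mathbf x$ vanishes, and let $i,j$ be the other two flavors. Then $a_k=0$, and Eq. (4.13) gives

$$
M_{kk}M_{ii}-M_{ki}^2=M_{kk}\,\beta a_i^2 .
$$

The left side is the $(j,j)$ cofactor of $\mathbf M=\mathbf U^*\,\text{diag}(m_1,m_2,m_3)\,\mathbf U^\dagger$, whose modulus is $m_Am_B|u_j|^2$. The solution is thus

$$
(\mathbf m_D)_l=\sqrt{\frac{m_N}{M_{kk}}}\,M_{kl},\qquad \beta|a_i|^2=\frac{m_Am_B|u_j|^2}{|M_{kk}|},\qquad \frac{a_i}{a_j}=-\frac{u_j}{u_i}. \tag{4.21}
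$$

The texture scanned by CGSV is the case $k=e$, with a $2\times2$ block coupling $(\mu,\tau)$ to $(s,b)$. Every invertible block now admits a solution, and the vanishing electron row is protected as explained in Section 2. Neither the tuning nor the fixed coupling ratio of Ref. [1] is needed. Lifting the ratio uses $w_2\neq0$, which was set to zero there.

The solution must also be perturbative. If $\sigma$ is the smaller singular value of the block, then $|\mathbf w|\le|\mathbf a|/(m_s\sigma)$. Take normal ordering, $m_N=m_\phi$, and the Majorana phase for which $|M_{ee}|=3.7$ meV. With the inputs below, $\beta|\mathbf a|^2=38$ meV and

$$
|\mathbf w|\lesssim\frac{0.41}{\sigma}\left(\frac{m_\phi}{2\ \text{TeV}}\right)^{1/2}. \tag{4.22}
$$

At 2 TeV, $\sigma\gtrsim0.12$ is sufficient.

**A coupling to light leptons is unavoidable.** In any solution, $\mathbf M-\beta\mathbf a\mathbf a^T$ has rank one. This forces $\mathbf a$ to have the form (4.20) with $c_A^2+c_B^2=1$, so

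$$
\beta|\mathbf a|^2=m_A|c_A|^2+m_B|c_B|^2\ge m_A .
$$

Applying Cauchy–Schwarz to $\mathbf u^T\mathbf a=0$ gives $|a_e|^2+|a_\mu|^2\ge|u_\tau|^2|\mathbf a|^2$. Combining these with Eq. (4.18),

$$
|a_e|^2+|a_\mu|^2\ge64\pi^3\,m_\phi\,m_A\,|u_\tau|^2. \tag{4.23}
$$

The measured $u_\tau$ is nonzero for both orderings. The model therefore excludes a leptoquark coupled only to third-generation leptons, whatever the singlet mass.

**An explicit solution.** We now complete the point (4.7), for which $k=\mu$. We take $m_N=2$ TeV, so $\beta=1.125\cdot10^{-7}\ \text{GeV}^{-1}$, and running masses $m_s=45$ MeV and $m_b=2.3$ GeV. For the neutrinos we use a normal-ordering best fit of Ref. [29], with $\delta=177^\circ$ rounded to $\pi$ and no Majorana phase:

$$
\begin{gathered}
\sin^2\theta_{12}=0.307,\qquad \sin^2\theta_{23}=0.561,\qquad \sin^2\theta_{13}=0.022,\\
m_2=8.654\ \text{meV},\qquad m_3=50.34\ \text{meV}.
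\end{gathered}
$$

These give

$$
\mathbf M=\begin{pmatrix}3.71&-2.62&-7.59\\-2.62&30.87&21.41\\-7.59&21.41&24.42\end{pmatrix}\text{meV}, \tag{4.24}
$$

and Eq. (4.21) yields

$$
\frac{\mathbf m_D}{\sqrt{m_N}}=\begin{pmatrix}-0.472\\5.556\\3.854\end{pmatrix}\text{meV}^{1/2},\qquad \sqrt\beta\,\mathbf a=\begin{pmatrix}-1.866\\0\\3.092\end{pmatrix}\text{meV}^{1/2}. \tag{4.25}
$$

The outer products of these vectors add up to Eq. (4.24). Thus $\mathbf a=(-5.56,\,0,\,9.22)$ MeV and $\mathbf m_D=(-21,\,248,\,172)$ keV. Eqs. (4.10) and (4.12) then give

$$
\mathbf w=(0,\ -1.12,\ 2.86\cdot10^{-3}),\qquad \mathbf h=(-0.73,\ 1.43,\ 2.00)\cdot10^{-6}. \tag{4.26}
$$

All couplings are perturbative, and neither Eq. (4.12) nor Eq. (4.13) involves a large cancellation. The hierarchy between $w_2$ and $w_3$ is an input, protected by the approximate flavor symmetry of the right-handed down quarks. The singlet box contributes to $B_s$ mixing with a coefficient of order $|w_2w_3|^2/(128\pi^2m_\phi^2)\approx2\cdot10^{-9}\ \text{TeV}^{-2}$, four orders of magnitude below the limit.

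The neutrino data fix the product $x_{12}w_2$. Varying $w_2$ with the masses, phases, $x_{33}$ and $y_{32}$ held fixed gives

$$
R^{\nu\nu}=1+\frac{1.4}{|w_2|^2},\qquad \text{Br}(\tau\to e\gamma)\approx\frac{(0.8\text{–}2.4)\cdot10^{-8}}{|w_2|^2}. \tag{4.27}
$$

In this texture, a singlet coupling near unity therefore implies a $B\to K\nu\bar\nu$ excess of about the observed size. Neither signal can be switched off, since perturbativity requires $R^{\nu\nu}\gtrsim1.1$ and $\text{Br}(\tau\to e\gamma)\gtrsim6\cdot10^{-10}$ at this point.

**Minimality.** *Among renormalizable extensions of SM $+\,\phi$ with the SM gauge group and at most two more real on-shell degrees of freedom, only the singlet $N$ gives neutrino mass.*

Any multiplet charged under $\mathrm{SU}(2)_L$ or color has at least three degrees of freedom, so the new fields are singlets of both. If the new field is a Weyl fermion, anomaly cancellation forces its hypercharge to vanish, and it is $N$.

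Otherwise we have at most two real neutral scalars, or one complex scalar $S$ with nonzero hypercharge. Gauge invariance allows $H$ and $\phi$ to enter the potential only as $|H|^2$ and $|\phi|^2$, and therefore $S$ only as $|S|^2$. Neutral scalars have no Yukawa couplings. The field $S$ can couple to at most one of $LL$ and $e^ce^c$, and can be assigned the matching lepton number. In each case $B-L$ is conserved, which forbids Majorana masses, and there is no fermion with which to form a Dirac mass. This proves the claim.

## 5 Conclusions

The leptoquark that explains $R_{D^{(*)}}$ needs only one singlet fermion to account for neutrino oscillations. This reduces the additional field content from the 22 degrees of freedom of Ref. [1] to two, the smallest number possible. The mass matrix (4.13) can be fitted for any left-handed coupling matrix of rank at least two, subject to perturbativity of $\mathbf w$. This includes textures in which an approximate symmetry suppresses muon–electron conversion.

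The point in Eqs. (4.7) and (4.26) describes the oscillation data, $R_{D^{(*)}}$ and $B\to K\nu\bar\nu$ together. It is an analytic example, and we have not performed a global fit. The model accommodates the mixing angles without predicting them. It does predict an almost massless lightest neutrino and a nonzero leptoquark coupling to electrons or muons. At our point that coupling puts $\tau\to e\gamma$ within a factor of five of the present limit.

The leptoquark cannot supply the lepton-universal shift preferred in $b\to s\ell\ell$. At one loop, and barring cancellations between different operators in meson mixing, it gives at most about 6% of that shift for any perturbative flavor structure and any mass from 1 to 10 TeV. If this anomaly is due to new physics, further fields are required.

## References

[1] Y. Cai, J. Gargalionis, M. A. Schmidt and R. R. Volkas, arXiv:1704.05849.

[2] HFLAV, *Average of R(D) and R(D\*) for ICHEP 2026* (preliminary), hflav-eos.web.cern.ch; SM values as in the CKM 2025 and ICHEP 2026 updates.

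[3] X. Shi, arXiv:2610.17653.

[4] Belle II Collaboration, arXiv:2311.14647.

[5] A. Crivellin, S. Iguro and T. Kitahara, arXiv:2505.05552.

[6] LHCb Collaboration, arXiv:2212.09152.

[7] M. Bauer and M. Neubert, arXiv:1511.01900.

[8] V. Gherardi, D. Marzocca and E. Venturini, arXiv:2008.09548.

[9] D. Bečirević, S. Fajfer, N. Košnik and L. Pavičić, arXiv:2404.16772.

[10] P. W. Angel, Y. Cai, N. L. Rodd, M. A. Schmidt and R. R. Volkas, arXiv:1308.0463.

[11] C. Klein, M. Lindner and S. Ohmer, arXiv:1901.03225.

[12] T. Nomura, H. Okada and Y. Shigekami, arXiv:2603.15382.

[13] O. Popov and G. A. White, arXiv:1611.04566; I. Bigaran, J. Gargalionis and R. R. Volkas, arXiv:1906.01870.

[14] I. Doršner, S. Fajfer and N. Košnik, arXiv:1701.08322.

[15] M. Kohda, H. Sugiyama and K. Tsumura, arXiv:1210.5622.

[16] P. H. Frampton, S. L. Glashow and T. Yanagida, hep-ph/0208157.

[17] W. Grimus and H. Neufeld, Nucl. Phys. B 325 (1989) 18.

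[18] N. Rojas, R. Srivastava and J. W. F. Valle, arXiv:1807.11447.

[19] A. Angelescu, D. Bečirević, D. A. Faroughy, F. Jaffredo and O. Sumensari, arXiv:2103.12504.

[20] BaBar Collaboration, arXiv:0908.2381.

[21] NA62 Collaboration, arXiv:2412.12015.

[22] F. Feruglio, P. Paradisi and A. Pattori, arXiv:1705.00929.

[23] K. Blum, Y. Grossman, Y. Nir and G. Perez, arXiv:0903.2118.

[24] M. Fedele, F. Wüst and U. Nierste, arXiv:2307.15117.

[25] S. Iguro, T. Kitahara and R. Watanabe, arXiv:2405.06062.

[26] X.-G. He, X.-D. Ma and G. Valencia, arXiv:2309.12741.

[27] C. Ford, I. Jack and D. R. T. Jones, Nucl. Phys. B 387 (1992) 373; S. P. Martin, hep-ph/0111209.

[28] J. A. Casas and A. Ibarra, hep-ph/0103065.

[29] I. Esteban et al. (NuFIT 6.0), arXiv:2410.05380.
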